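\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bph}{\overline\varphi}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{The optimal exponent in the reverse Kohler-Jobin inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35P15, 49Q10, 49R05}
\keywords{Isoperimetric inequality, torsion function, torsional rigidity, Dirichlet eigenvalue, Blaschke--Santal\'o diagram}

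\begin{abstract}
We ask for which exponents $q$ the ball maximizes $\lambda T^q$ among open subsets of $\R^n$ of given volume, where $\lambda$ is the lowest Dirichlet eigenvalue and $T$ is the torsional rigidity. This was known to happen above a non-explicit threshold. In all sufficiently high dimensions we prove that it happens if and only if $q\ge q_n$, where the explicit number $q_n$ is produced by a small hole at the centre of the ball. In every dimension, $q_n$ is the exact threshold among sets of nearly maximal torsional rigidity, and the global threshold lies between $q_n$ and $\frac14(n+2)^2q_n$. The proofs use torsion-type trial functions, which are constructed after the holes of the set have been filled.
\end{abstract}

\maketitle

\section{Introduction}

The lowest Dirichlet eigenvalue $\lambda(\Omega)$ and the torsional rigidity $T(\Omega)$ of an open set $\Omega\subset\R^n$ are the subjects of two classical isoperimetric inequalities (see~\cite{PS}). At fixed volume, the ball minimizes the first (Faber--Krahn) and maximizes the second (Saint-Venant). The two effects compete in the product $\lambda(\Omega)T(\Omega)^q$, $q>0$.

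The minimization of this product is understood. By the inequality of Kohler-Jobin~\cite{KJ}, the ball is a minimizer for $q\le\frac2{n+2}$, and for larger $q$ the infimum is zero~\cite{BBP}. The supremum is infinite for $q<1$. For $q=1$ it equals the volume and is approached by finely perforated sets~\cite{BFNT}; for recent work on convex sets and on related functionals see~\cite{De,ANTV}. The maximization for $q>1$ was left open by van den Berg, Buttazzo and Pratelli~\cite{BBP}. It is part of the problem of describing the Blaschke--Santal\'o diagram of the pair $(\lambda,T)$, see also~\cite{BP,LZ}.

For large $q$, Briani, Buttazzo and Guarino Lo Bianco~\cite{BBG} proved that a quasi-open maximizer exists and that the ball is optimal among nearly spherical sets. Bucur, Lamboley, Nahon and Prunier~\cite{BLNP} then established the \emph{reverse Kohler-Jobin inequality}: if $q$ exceeds some dimensional constant, the ball is a maximizer among all open sets. Their proof rests on the regularity theory for a vectorial free boundary problem and gives no value for the constant. To our knowledge, the optimal exponent has not been identified in any dimension, and no explicit admissible exponent is available. In this paper we show that the problem is governed by the number
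\begin{equation}\label{eq:qn}
q_n=\frac{2^{5-n}\,j^{\,n-4}}{(n+2)\,\Gamma(n/2)^2\,J_{n/2}(j)^2},
\end{equation}
where $j$ is the first positive zero of the Bessel function $J_{n/2-1}$. For example, $q_2\approx1.283$ and $q_3=8/5$.

Firstly, we prove the reverse Kohler-Jobin inequality in every dimension with an explicit exponent $Q_n\le\frac14(n+2)^2q_n$. This is Theorem~\ref{thm:explicit}, and its proof is elementary. It uses trial functions that are constant on the level sets of the torsion function. We take this idea from the work of Kachmar and Lotoreichik on the magnetic Steklov problem~\cite{KL26}, which builds on~\cite{CLPS,KL24} and belongs to the method of prescribed level lines of~\cite{PS}. In~\cite{CLPS,KL26} the eigenvalue is bounded by that of a one-dimensional problem, whose geometric weight is then compared with the weight of the disk. We observe that the same weight determines $T(\Omega)$ exactly, and that the dual form of the one-dimensional Dirichlet problem is linear in the reciprocal of the weight. The deviations of $\lambda$ and of $T$ from their values on the ball are thus estimated by two integrals against one positive measure.

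Secondly, we find the sharp constant. In every dimension, $q_n$ is the exact threshold for the maximality of the ball among sets whose torsional rigidity is nearly maximal. This gives the extremal slope of the Blaschke--Santal\'o diagram at the point representing the ball. In all sufficiently high dimensions, the ball maximizes $\lambda T^q$ among \emph{all} open sets of given volume if and only if $q\ge q_n$. These results are Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. The threshold is created by a small hole at the centre of the ball, so it cannot be seen by deforming the boundary. Torsion-type trial functions lose a constant factor on such a hole. We therefore fill the holes, construct the trial function on the filled set, and estimate the cost of the holes by the maximum principle. We do not determine the global threshold in low dimensions, where we only prove that it lies in $[q_n,Q_n]$.

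Section~\ref{sec:general} deals with general open sets: it collects the facts about the ball, introduces the trial functions and derives the explicit inequality. Section~\ref{sec:near} deals with sets of nearly maximal torsional rigidity and ends with the sharp result. The ball with a small hole is treated in the appendix.

\section{General domains}\label{sec:general}

In this section we reduce the comparison of $\lambda$ and $T$ to one dimension. All the geometric information is carried by one monotone function, which records the Saint-Venant deficits of the superlevel sets of the torsion function.

\subsection{The eigenvalue and the torsional rigidity}
Let $n\ge2$ and let $D\subset\R^n$ be open with $0<|D|<\infty$. Functions in $H^1_0(D)$ are extended by zero, and integrals without a specified domain are taken over $\R^n$. For $f\in L^2(D)$ we denote by $G_Df\in H^1_0(D)$ the solution of $-\Delta u=f$ in $D$. The torsion function and the torsional rigidity are
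\[
w_D=G_D1,\qquad T(D)=\int w_D=\int|\nabla w_D|^2 .
\]
The lowest Dirichlet eigenvalue $\lambda(D)$ satisfies
\begin{equation}\label{eq:dual}
\frac1{\lambda(D)}\int_Df^2\ \ge\ \int fG_Df=\max_{u\in H^1_0(D)}\int\big(2fu-|\nabla u|^2\big).
\end{equation}
The choice $f=1$ gives P\'olya's inequality $\lambda(D)T(D)\le|D|$. We recall that $0\le G_Df\le G_{D'}f$ if $f\ge0$ and $D\subset D'$, and that $-\Delta w_D\le1$ in $\R^n$ in the sense of distributions.

We write $B_r$ for the ball of radius $r$ centred at the origin, $B=B_1$, $P$ for the perimeter, and $\av f=|B|^{-1}\int f$. If $|D|=|B_R|$, the \emph{deficit} of $D$ is
\[
\delta(D)=1-\frac{T(D)}{T(B_R)}\in[0,1).
\]
By scaling, it is enough to compare sets of volume $|B|$.

\subsection{The case of the ball}
We have $w_B=\frac1{2n}(1-|x|^2)_+$ and $T(B)=\frac{|B|}{n(n+2)}$. Let $\Lambda=\lambda(B)=j^2$, and let $\ph$ be the corresponding eigenfunction with $\ph(0)=1$. We regard it also as a function of $r=|x|\in[0,1]$. Put
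\[
g(r)=\frac{\ph(r)}{1-r^2},\qquad
\bph(r)=\frac1{|B_r|}\int_{B_r}\ph=-\frac{n\ph'(r)}{\Lambda r},\qquad \beta=\frac{2n}\Lambda ,
\]
so that $G_B\ph=\beta g\,w_B$.

\begin{dfn}\label{def:constants}
We introduce the constants
\[
Q_n=\frac1{\av{\ph^2}},\qquad K=\frac{\Lambda T(B)}{\int\ph^2},\qquad q_n=\beta^2K=\frac{4n^2T(B)}{\Lambda\int\ph^2}.
\]
\end{dfn}

Rellich's identity $2\Lambda\av{\ph^2}=n\ph'(1)^2$ gives $q_n=\frac8{(n+2)\ph'(1)^2}$, which is~\eqref{eq:qn}.

\begin{lem}\label{lem:ball}
The following hold.
\begin{itemize}
\item[(a)] $n^2/4\le\Lambda\le n(n+2)$ and $\beta<1$.
\item[(b)] The functions $g$ and $\bph$ are positive and decreasing on $[0,1]$, equal to $1$ at $r=0$, and
\[
g(r)\le e^{-(1/\beta-1)r^2},\qquad\bph(r)^2\le e^{-\Lambda r^2/(n+2)}.
\]
Moreover, $\ph(r)\le\beta/3$ for $r^2\ge3/4$.
\item[(c)] $K\int_0^1\bph(r)^2\dd(r^{n+2})=1$.
\item[(d)] $1<q_n\le K\le Q_n\le6^n$, $\ Q_n\le\frac14(n+2)^2q_n$, and $q_n\ge\frac2{n+2}e^{n/4-2}$.
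\end{itemize}
\end{lem}

\begin{proof}
The bounds on $\Lambda$ follow from $n\int\ph^2=-2\int\ph\,x\cdot\nabla\ph\le2\sqrt\Lambda\int\ph^2$ and from P\'olya's inequality. Let $\nu=\frac n2-1$, and let $j_{\nu,k}$ be the positive zeros of $J_\nu$. By~\cite[10.21.15]{NIST},
\[
\ph(r)=\prod_{k\ge1}\Big(1-\frac{\Lambda r^2}{j_{\nu,k}^2}\Big),\qquad
\bph(r)=\prod_{k\ge1}\Big(1-\frac{\Lambda r^2}{j_{\nu+1,k}^2}\Big),
\]
where $\sum_kj_{\nu,k}^{-2}=\frac1{2n}$, $\sum_kj_{\nu+1,k}^{-2}=\frac1{2(n+2)}$ and $j_{\nu+1,1}>j_{\nu,1}$. Hence $\beta<1$. The function $g$ is the first product without its first factor, so $1-x\le e^{-x}$ gives the bounds on $g$ and $\bph$. Since $e^{-x}\le1/(ex)$, we also get $\ph(r)\le\beta(1-r^2)/r^2$. This proves (a) and (b). Item (c) is the identity $\int|\nabla\ph|^2=\Lambda\int\ph^2$.

From $\ph<2nw_B$ in $B\setminus\{0\}$ we obtain
\[
\Lambda\int\ph^2<2n\Lambda\int\ph\,w_B=2n\int\ph<4n^2T(B),
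\]
that is, $q_n>1$. By (a) we have $q_n\le K\le Q_n$ and $Q_n/q_n=\frac{(n+2)\Lambda}{4n}\le\frac14(n+2)^2$. For $r\le\frac12$ the product formula gives $\ph(r)\ge e^{-\Lambda r^2/n}\ge e^{-n/2}$, so $Q_n\le(2e)^n$. Finally, $q_n=\frac2{(n+2)g(1)^2}$, and the last bound follows from (a) and (b).
\end{proof}

\subsection{Method of torsion-type trial functions}
Let $|D|=|B_R|$ and $w=w_D$. The function $w$ is smooth and positive in $D$, and its level sets in $D$ are negligible because $\Delta w=-1$. Let $w^*\colon[0,R]\to[0,\infty)$ be its radial decreasing rearrangement, so that
\[
D_r=\{x\in D\colon w(x)>w^*(r)\}\qquad\text{satisfies}\qquad|D_r|=|B_r| .
\]
By Talenti's estimate~\cite{Ta}, $w^*$ is Lipschitz continuous and, for almost every $r$,
\begin{equation}\label{eq:talenti}
0\le-(w^*)'(r)\le\frac rn\,\frac{P(B_r)^2}{P(D_r)^2}\le\frac rn .
\end{equation}
In particular, $r^2+2nw^*(r)$ is non-decreasing and $w\le R^2/(2n)$. The torsion function of $D_r$ is $(w-w^*(r))_+$, so $\frac{\mathrm d}{\mathrm dr}T(D_r)=-|B_r|(w^*)'(r)$. We define the \emph{deficit profile} of $D$ by
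\[
\delta_D(r)=\frac{T(B_{Rr})-T(D_{Rr})}{T(B_R)},\qquad0\le r\le1 .
\]
It is non-decreasing, $0\le\delta_D(r)\le r^{n+2}$, and $\delta_D(1)=\delta(D)$. Indeed, for $R=1$,
\begin{equation}\label{eq:theta}
\mathrm d\delta_D(r)=\theta(r)\dd(r^{n+2}),\qquad\theta(r)=1+\frac nr(w^*)'(r)\in[0,1].
\end{equation}
In the plane $\theta=1-4\pi/G$, where $G$ is the geometric weight used in~\cite{CLPS,KL26}.

Define $\varrho\colon D\to[0,R)$ by $w=w^*\circ\varrho$, and set $f_D=\ph(\varrho/R)$ in $D$ and $f_D=0$ elsewhere. This function is constant on the level sets of $w$, and $\int f_D^2=R^n\int\ph^2$.

\begin{prop}\label{prop:trial}
The function $f=f_D$ satisfies
\[
\frac{\Lambda\int fG_Df}{\int f^2}\ge R^2\Big(1-K\int_0^1\bph^{\,2}\dd\delta_D\Big).
\]
\end{prop}

\begin{proof}
By scaling we may take $R=1$. Let $\mu(t)=|\{w>t\}|$, and define a bounded function $k$ by $k(w^*(r))=\bph(r)$. We insert
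\[
u(x)=\int_0^{w(x)}k(t)\dd t,\qquad u\in H^1_0(D),
\]
in~\eqref{eq:dual}. Testing the equation $-\Delta w=1$ with $\int_0^wk^2\dd t$ gives $\int|\nabla u|^2=\int k^2\mu\dd t$. The mean of $f$ over $\{w>t\}$ is $k(t)$, so also $\int fu=\int k^2\mu\dd t$. Therefore
\[
\int fG_Df\ge\int k^2\mu\dd t=-\int_0^1\bph^{\,2}|B_r|(w^*)'\dd r=T(B)\int_0^1\bph^{\,2}(1-\theta)\dd(r^{n+2}).
\]
The claim follows from~\eqref{eq:theta} and Lemma~\ref{lem:ball}\,(c).
\end{proof}

\subsection{Isoperimetric inequality}
We can now give an explicit form of the reverse Kohler-Jobin inequality.

\begin{thm}\label{thm:explicit}
Let $n\ge2$ and let $\Omega\subset\R^n$ be open with $|\Omega|=|B|$. Then
\[
\frac{\lambda(\Omega)}{\lambda(B)}-1\le Q_n\Big(\frac{T(B)}{T(\Omega)}-1\Big).
\]
In particular, $\lambda(\Omega)T(\Omega)^q\le\lambda(B)T(B)^q$ for all $q\ge Q_n$.
\end{thm}

\begin{proof}
By~\eqref{eq:dual} and Proposition~\ref{prop:trial},
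\begin{equation}\label{eq:linear}
1-\frac\Lambda{\lambda(\Omega)}\le K\int_0^1\bph^{\,2}\dd\delta_\Omega\le K\delta(\Omega).
\end{equation}
We multiply the first inequality by $\lambda(\Omega)/\Lambda$ and use $\lambda(\Omega)\le|B|/T(\Omega)$ on its right-hand side. This gives
\begin{equation}\label{eq:weighted}
\frac{\lambda(\Omega)}\Lambda-1\le Q_n\frac{T(B)}{T(\Omega)}\int_0^1\bph^{\,2}\dd\delta_\Omega .
\end{equation}
The integral is at most $\delta(\Omega)$, which proves the first assertion. The second follows from Bernoulli's inequality $1+q(z-1)\le z^q$ with $z=T(B)/T(\Omega)\ge1$.
\end{proof}

\section{Domains of nearly maximal torsional rigidity}\label{sec:near}

In this section we split a small deficit into a part due to holes and a part due to the shape, and estimate separately the effect of each on the eigenvalue. We have to keep track of the dependence on the dimension.

Fix $\sigma\in(0,\frac1{100}]$ and put $\rho=1-10\sigma$. The letter $C$ denotes constants that depend on $\sigma$ but \emph{not} on $n$. We write $X\lesssim Y$ or $X=O(Y)$ for $|X|\le C^nY$. Powers of $n$ and the constants in Definition~\ref{def:constants} are thus $\lesssim1$. Let
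\[
\gamma=\frac n{n-2}\quad(n\ge3),\qquad\gamma=2\quad(n=2).
\]
In Sections~\ref{ssec:comp}--\ref{ssec:shape}, $\Omega$ is an open set with $|\Omega|=|B|$ whose deficit $\delta=\delta(\Omega)$ satisfies
\begin{equation}\label{eq:small}
0<\delta\le C_*^{-n}.
\end{equation}
Here $C_*=C_*(\sigma)$ is taken so large that each of the finitely many quantities below that are bounded by $C^n$ times a positive power of $\delta$ is as small as required.

\subsection{Comparison with the ball}\label{ssec:comp}
We use the quantitative isoperimetric inequality of Figalli, Maggi and Pratelli~\cite[Theorem 1.1]{FMP} in the following form. If $|E|=|B_r|$ and $P(E)\le(1+\eta)P(B_r)$, then a translate of $E$ satisfies
\begin{equation}\label{eq:FMP}
|E\,\triangle\,B_r|\le181\,n^9\sqrt\eta\,|B_r| .
\end{equation}
The passage from a level set to the whole domain in the next proof follows an idea of Hansen and Nadirashvili~\cite{HN}.

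\begin{lem}\label{lem:fill}
After a translation of $\Omega$, we have $|B\setminus\Omega|\lesssim\delta^{1/3}|B|$. Moreover, the set and the numbers
\[
D=\Omega\cup B_{1-3\sigma},\qquad v=\frac{|D\setminus\Omega|}{|B|},\qquad\tau=\frac{T(D)-T(\Omega)}{T(B)}
\]
satisfy
\begin{equation}\label{eq:split}
v\le\min\{\delta,\,Cn^{-2}\delta^\gamma\},\qquad\tau\ge0,\qquad0\le\delta(D)\le\delta+3v-\tau\le4\delta .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1.} Apply~\eqref{eq:theta} to $\Omega$. There is an $r$ with $r^{n+2}>1-\delta^{1/3}$ at which~\eqref{eq:talenti} holds and $\theta(r)\le\delta^{2/3}$. The corresponding superlevel set $E\subset\Omega$ has $P(E)\le(1+\delta^{2/3})P(B_r)$. Translating as in~\eqref{eq:FMP}, we get
\[
|B\setminus\Omega|\le|B\setminus B_r|+|B_r\setminus E|\lesssim\delta^{1/3}|B| .
\]

\step{Step 2.} For $s\in[1-3\sigma,1]$, let $\Omega^s=\Omega\cup B_s$, and define $v(s)$ and $\tau(s)$ as $v$ and $\tau$, with $\Omega^s$ in place of $D$. The ball of volume $|\Omega^s|$ has torsional rigidity $(1+v(s))^{1+2/n}T(B)\le(1+3v(s))T(B)$. Hence
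\begin{equation}\label{eq:SV}
0\le\delta(\Omega^s)\le\delta+3v(s)-\tau(s).
\end{equation}
The function $e=w_{\Omega^s}-w_\Omega$ satisfies $\int|\nabla e|^2=\tau(s)T(B)$. For $0<d\le\sigma$ we have $e\ge w_{B_s}\ge d/(2n)$ almost everywhere in $B_{s-d}\setminus\Omega$. We now use the Sobolev inequality
\[
\av{|e|^{2\gamma}}^{1/\gamma}\le16n^{-2}\av{|\nabla e|^2}.
\]
For $n\ge3$ it follows from $n|B|^{1/n}\|u\|_{n/(n-1)}\le\|\nabla u\|_1$ with $u=|e|^{2(n-1)/(n-2)}$. For $n=2$ one takes $u=e^2$ and uses $\lambda(\Omega^s)\ge\Lambda/2>1$. Writing $a(s)=\max\{\delta,v(s)\}$, we obtain
\begin{equation}\label{eq:iterate}
v(s-d)\le\Big(\frac{64\,\tau(s)}{n^2d^2}\Big)^\gamma\le\Big(\frac{256\,a(s)}{n^2d^2}\Big)^\gamma .
\end{equation}

\step{Step 3.} Let $C_1=256/\sigma^2$. By Step~1 and~\eqref{eq:small}, $a(s)\le a(1)\le\delta^{1/4}\le C_1^{-2n}$. Since $\gamma\ge1+\frac2n$, inequality~\eqref{eq:iterate} with $d=\sigma/n$ gives
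\[
v(s-\sigma/n)\le\big(C_1a(s)\big)^{1+2/n}\le a(s)^{1+1/n}.
\]
We iterate this $2n$ times, starting from $s=1$. As $(1+\frac1n)^{2n}\ge4$, we arrive at $a(1-2\sigma)=\delta$. One more use of~\eqref{eq:iterate}, now with $d=\sigma$, gives $v\le(C_1\delta/n^2)^\gamma\le C_1^3n^{-2}\delta^\gamma$. Together with~\eqref{eq:SV}, this proves~\eqref{eq:split}.
\end{proof}

From now on $D$ is the set of Lemma~\ref{lem:fill}, $w=w_D$, $f=f_D$ and $R=(1+v)^{1/n}$.

\begin{lem}\label{lem:close}
The following hold.
\begin{itemize}
\item[(a)] The function $w-w_B$ and its derivatives of order one and two are $O(\delta^{1/3})$ in $\overline{B}_{1-4\sigma}$.
\item[(b)] $2nw(x)\le(1-|x|^2)_++\sigma$ for all $x\in D$.
\item[(c)] There is a positive $\eps\lesssim\delta^{1/3}$ such that, for every $s\in[0,\frac12]$,
\[
G_Df\le\big(\beta\max\{g(s),\tfrac13\}+\eps\big)w\qquad\text{in }D\cap\{|x|\ge s\}.
\]
\end{itemize}
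\end{lem}

\begin{proof}
Let $U=\Omega\cup B$. By the Saint-Venant inequality and Lemma~\ref{lem:fill}, $T(U)\le(1+C^n\delta^{1/3})T(B)$, and also $w_U\le1$. The functions $w_U-w$ and $w_U-w_B$ are non-negative and harmonic in $B_{1-3\sigma}$, and
\begin{equation}\label{eq:L1}
\av{w_U-w}+\av{w_U-w_B}\lesssim\delta^{1/3}.
\end{equation}
The interior estimates for harmonic functions~\cite[\S2.2, Theorem 7]{Ev} have constants of the form $C^n$. They give (a), and also $w_U-w_B\lesssim\delta^{1/3}$ in $B_{1-4\sigma}$.

Since $\Delta w\ge-1$ in $\R^n$, the value $w(x)$ exceeds the mean of $w$ over the ball of radius $d$ about $x$ by at most $d^2/(2n)$. The function $w_B$ has Lipschitz constant $1/n$. Hence
\[
2nw(x)\le2nw_B(x)+2d+d^2+2nd^{-n}\av{w_U-w_B},
\]
and (b) follows on taking $d=\sigma/4$.

We turn to (c). The non-decreasing function $r^2+2nw^*(r)$ takes values between $2nw(0)$ and $R^2$. By (a) and~\eqref{eq:split}, therefore,
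\begin{equation}\label{eq:varrho}
\varrho^2/R^2=1-2nw+O(\delta^{1/3})\qquad\text{in }D.
\end{equation}
As a function of $r^2$, the profile $\ph$ has Lipschitz constant $1/\beta\lesssim1$. Thus $|f-\ph|\lesssim\delta^{1/3}+|w-w_B|$ in $D$. Next, $(G_U-G_B)(1-\ph)\ge0$ gives $G_U\ph\le G_B\ph+w_U-w_B$. It follows that
\[
G_Df\le G_Uf\le G_B\ph+(w_U-w_B)+C^n\big(\delta^{1/3}+G_U|w-w_B|\big).
\]
We claim that $G_U|w-w_B|\lesssim\delta^{1/3}$ in $\overline B_{1-5\sigma}$. For the part of $|w-w_B|$ inside $B_{1-4\sigma}$, this follows from (a). If $z$ is the remaining part, then $G_Uz$ is non-negative and harmonic in $B_{1-4\sigma}$, and $\av{G_Uz}=\av{zw_U}\lesssim\delta^{1/3}$ by~\eqref{eq:L1}. The mean value property proves the claim.

In $\overline B_{1-5\sigma}$ we have $w\ge w_{B_{1-3\sigma}}\ge\sigma/n$. Using (a) and $G_B\ph=\beta gw_B$, we conclude that
\[
G_Df\le\big(\beta g(|x|)+\eps\big)w\quad\text{in }\overline B_{1-5\sigma},\qquad\eps\lesssim\delta^{1/3}.
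\]
As $g$ is decreasing, this proves (c) in that ball. In the rest of $D$, item (b) gives $2nw\le11\sigma$. Then $\varrho^2/R^2\ge\frac34$ by~\eqref{eq:varrho}, and $f\le\beta/3$ by Lemma~\ref{lem:ball}\,(b). So the difference of the two sides of (c), left minus right, is subharmonic in $D\setminus\overline B_{1-5\sigma}$. It belongs to $H^1_0(D)$ and is non-positive on $\partial B_{1-5\sigma}$. The weak maximum principle completes the proof.
\end{proof}

\subsection{Contribution of the holes}
The constant $q_n$ enters through the next proposition. The negative term on its right-hand side reflects the fact that a hole of positive capacity cannot be concentrated at the centre.

\begin{prop}\label{prop:holes}
There is an absolute constant $c\in(0,1]$ such that
\[
\frac{\Lambda\int f(G_Df-G_\Omega f)}{\int f^2}\le q_n(\tau-c_n\tau^\gamma)+C^n\delta^{4/3},
\]
where $c_n=c$ for $n\ge16$ and $c_n=0$ otherwise.
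\end{prop}

\begin{proof}
\emph{Step 1.} Let $a=\beta+\eps$ and $e=w-w_\Omega$. By Lemma~\ref{lem:close}\,(c) with $s=0$, the function $aw-G_Df$ is non-negative. In $\Omega$ it solves the same equation as $aw_\Omega-G_\Omega f\in H^1_0(\Omega)$. The weak maximum principle gives $aw_\Omega-G_\Omega f\le aw-G_Df$. Hence
\begin{equation}\label{eq:hole1}
\int f(G_Df-G_\Omega f)\le a\int fe .
\end{equation}
For $z\in H^1_0(D)$ put
\[
\ell(z)=\int\nabla e\cdot\nabla z=\int z-\int\nabla w_\Omega\cdot\nabla z .
\]
Since $-\Delta w_\Omega\le1$ in $\R^n$, we have $\ell(z)\ge0$ for $z\ge0$. Moreover, $\ell(G_Df)=\int fe$ and $\ell(w)=\tau T(B)$. Therefore
\begin{equation}\label{eq:hole2}
\int fe\le a\tau T(B).
\end{equation}

\step{Step 2.} We improve~\eqref{eq:hole2} when $n\ge16$ and $\tau>0$. For $0<s\le\frac14$, Lemma~\ref{lem:ball} gives $g(s)\le e^{-s^2}\le1-s^2/2$. Let $\chi_s(x)=\chi(|x|/s)$, where $\chi$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By Lemma~\ref{lem:close}\,(c) and $w\le1$,
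\[
G_Df\le\big(a-\tfrac12\beta s^2\big)w+\tfrac12\beta s^2\chi_s\qquad\text{in }D .
\]
With an absolute constant $C_2\ge1$, we have
\[
\ell(\chi_s)=\int\chi_s+\int w_\Omega\Delta\chi_s\le C_2^ns^{n-2}T(B).
\]
Choose $s$ by $C_2^ns^{n-2}=\tau/2$. Then $s\le\frac14$, because $\tau\le4\delta$ and~\eqref{eq:small} holds. Also $s^2\ge4c\,\tau^{2/(n-2)}$ with an absolute $c\in(0,1]$. Applying $\ell$, we obtain
\[
\int fe\le\big(a-\tfrac14\beta s^2\big)\tau T(B)\le(a\tau-c\beta\tau^\gamma)T(B).
\]

In all dimensions, the left-hand side of~\eqref{eq:hole1} is thus at most $(a^2\tau-c_n\beta^2\tau^\gamma)T(B)$. It remains to note that $\Lambda T(B)/\int f^2\le K$, that $\beta^2K=q_n$, and that $(a^2-\beta^2)\tau\lesssim\delta^{4/3}$.
\end{proof}

\subsection{Contribution of the shape}\label{ssec:shape}
Since $D$ has no holes near the centre, its deficit profile cannot be concentrated at small radii, where the weight $\bph^{\,2}$ is large. The series $S(r)$ in the proof below is the familiar second variation of the torsional rigidity at the ball; compare~\cite{BDV}.

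\begin{prop}\label{prop:shape}
We have
\[
\frac{\Lambda\int fG_Df}{\int f^2}\ge1-\rho^{-n-2}\delta(D)-C^n\delta^{3/2}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:close}\,(a), the maximum of $w$ over $\overline B_{1-4\sigma}$ is attained at an interior point $x_0$, and $|x_0|\lesssim\delta^{1/3}$. The function
\[
h(x)=w(x_0+x)-w(x_0)+\frac{|x|^2}{2n}
\]
is harmonic in a neighbourhood of $\overline B_{1-5\sigma}$, and $h(0)=0$, $\nabla h(0)=0$. We expand it in spherical harmonics as $h(r\omega)=\sum_{k\ge2}r^kY_k(\omega)$, $\omega\in\mathbb S^{n-1}$, and set
\[
S(r)=\int_{B_r}|\nabla h|^2-r^{n-2}\int_{\mathbb S^{n-1}}h(r\omega)^2\dd\omega=\sum_{k\ge2}(k-1)r^{2k+n-2}\|Y_k\|_{L^2(\mathbb S^{n-1})}^2 .
\]
Then $S(r)\ge\frac12\int_{B_r}|\nabla h|^2$, and $S(r)/r^{n+2}$ is non-decreasing. Let $N(s)=\sup_{B_s}|D^2h|$. By Lemma~\ref{lem:close}\,(a), $N(1-5\sigma)\lesssim\delta^{1/3}$.

\step{Step 1.} Let $s\in[1-8\sigma,1-5\sigma]$ and $N=N(s)$. We show that
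\begin{equation}\label{eq:expansion}
T(B_r)-T(D_r)=S(r)+O\big(N^3T(B)\big)\qquad\text{for }0<r\le s-2\sigma .
\end{equation}
Consider the level $t=w(x_0)-b^2/(2n)$, where $0<b\le s-\sigma$. Since $s^2-b^2\ge\frac32\sigma$, items (a) and (b) of Lemma~\ref{lem:close} show that $\{w>t\}\subset x_0+B_s$. In $B_s$ we have $|\nabla h|\le N|x|$ and $|h|\le N|x|^2/2$, and $|x|^2-2nh(x)$ increases along rays. Hence $\{w>t\}=x_0+E$, where
\[
E=\{p\,\omega\colon0\le p<\zeta(\omega),\ \omega\in\mathbb S^{n-1}\},\qquad\zeta(\omega)^2-2nh(\zeta(\omega)\omega)=b^2 .
\]
This equation gives first $\zeta=b(1+O(N))$, and then $\zeta=b+nh(b\omega)/b+O(bN^2)$. The function $h$ has zero mean on spheres, so the radius $r$ defined by $|B_r|=|E|$ satisfies $r=b(1+O(N^2))$. Consequently $x_0+E=D_r$, these radii cover $(0,s-2\sigma]$, and
\begin{equation}\label{eq:zeta}
\zeta(\omega)-r=\frac{n\,h(r\omega)}r+O(rN^2)=O(rN).
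\end{equation}
The gradient of the torsion function of $E$ is $\nabla h-x/n$. It is orthogonal to $\nabla h$ in $L^2(E)$, because $h$ is harmonic. Thus $T(E)=n^{-2}\int_E|x|^2-\int_E|\nabla h|^2$, while $T(B_r)=n^{-2}\int_{B_r}|x|^2$. Using $|E|=|B_r|$, we find
\[
T(B_r)-T(E)=\int_E|\nabla h|^2-\frac1{n^2}\int_{\mathbb S^{n-1}}\int_r^{\zeta(\omega)}(p^2-r^2)p^{n-1}\dd p\dd\omega .
\]
By~\eqref{eq:zeta}, replacing $E$ by $B_r$ in the first integral on the right costs $O(N^3|B|)$. The inner integral in the second term equals
\[
r^n(\zeta-r)^2\big(1+O(N)\big)=n^2r^{n-2}h(r\omega)^2+O(N^3).
\]
This proves~\eqref{eq:expansion}.

\step{Step 2.} The left-hand side of~\eqref{eq:expansion} is at most $\delta(D)T(B_R)\lesssim\delta T(B)$. With $s=1-5\sigma$ we have $N^3\lesssim\delta$, and therefore $\int_{B_{1-7\sigma}}|\nabla h|^2\lesssim\delta|B|$. The interior estimates now give the better bound $N(1-8\sigma)\lesssim\delta^{1/2}$. We apply~\eqref{eq:expansion} again, with $s=1-8\sigma$, and use the monotonicity of $S(r)/r^{n+2}$. For $r\le\rho$ this yields
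\[
T(B_r)-T(D_r)\le(r/\rho)^{n+2}\delta(D)T(B_R)+C^n\delta^{3/2}T(B).
\]
The same bound holds trivially for $\rho\le r\le R$. Since $1\le R^{n+2}\le1+3\delta$, we get
\[
\delta_D(r)\le(r/\rho)^{n+2}\delta(D)+C^n\delta^{3/2},\qquad0\le r\le1 .
\]
The function $\bph^{\,2}$ is positive and decreasing. Hence, by Lemma~\ref{lem:ball}\,(c),
\[
K\int_0^1\bph^{\,2}\dd\delta_D=K\bph(1)^2\delta_D(1)-K\int_0^1(\bph^{\,2})'\,\delta_D\dd r\le\rho^{-n-2}\delta(D)+C^n\delta^{3/2}.
\]
Proposition~\ref{prop:trial} and $R\ge1$ finish the proof.
\end{proof}

\subsection{Sharp isoperimetric inequality}
We now state the main result. For an open set $\Omega\subset\R^n$ with $|\Omega|=|B|$ and $\delta(\Omega)>0$, put
\[
\mathcal R(\Omega)=\frac{\lambda(\Omega)/\lambda(B)-1}{T(B)/T(\Omega)-1}.
\]

\begin{thm}\label{thm:main}
Let $q_n$ be given by~\eqref{eq:qn}.
\begin{itemize}
\item[(i)] In every dimension $n\ge2$,
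\[
\lim_{\delta_0\to0^+}\ \sup\big\{\mathcal R(\Omega)\colon0<\delta(\Omega)\le\delta_0\big\}=q_n .
\]
\item[(ii)] There is an $n_0$ such that, for $n\ge n_0$, every open set $\Omega\subset\R^n$ with $|\Omega|=|B|$ and $\delta(\Omega)>0$ satisfies $\mathcal R(\Omega)<q_n$.
\end{itemize}
\end{thm}

The theorem determines the exponents for which the ball is a maximizer.

\begin{cor}\label{cor:main}
Consider, for open sets $\Omega\subset\R^n$ with $|\Omega|=|B|$, the inequality
\begin{equation}\label{eq:RKJ}
\lambda(\Omega)T(\Omega)^q\le\lambda(B)T(B)^q .
\end{equation}
Let $n\ge2$. If $q<q_n$, it fails for some sets of arbitrarily small deficit. If $q>q_n$, it holds for all sets whose deficit is below a positive constant depending on $n$ and $q$. If $n\ge n_0$, it holds for all $\Omega$ if and only if $q\ge q_n$.
\end{cor}

\begin{proof}
By (i), there are sets with $\delta(\Omega)\to0$ and $\mathcal R(\Omega)\to q_n$. Along them,
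\[
\ln\frac{\lambda(\Omega)}{\lambda(B)}=(q_n+o(1))\ln\frac{T(B)}{T(\Omega)},
\]
so~\eqref{eq:RKJ} fails for $q<q_n$. If $q\ge1$ and $\mathcal R(\Omega)\le q$, then~\eqref{eq:RKJ} follows from Bernoulli's inequality. Sets with $\delta(\Omega)=0$ are covered by Theorem~\ref{thm:explicit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\delta=\delta(\Omega)$ and $y=\Lambda/\lambda(\Omega)$.

\step{Step 1. The combined estimate.} Assume~\eqref{eq:small}. By~\eqref{eq:dual} we have $y\ge\Lambda\int fG_\Omega f/\int f^2$. Propositions~\ref{prop:holes} and~\ref{prop:shape} bound this quotient from below. By the Faber--Krahn inequality and~\eqref{eq:linear}, $0\le1-y\le K\delta\le\frac12$, so $1/y-1\le1-y+C^n\delta^2$. Using also~\eqref{eq:split}, we obtain
\begin{equation}\label{eq:combined}
\frac{\lambda(\Omega)}\Lambda-1\le\rho^{-n-2}(\delta+3v-\tau)+q_n(\tau-c_n\tau^\gamma)+C^n\delta^{4/3},
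\end{equation}
where $\delta+3v-\tau\ge0$ and $v\le Cn^{-2}\delta^\gamma$.

\step{Step 2. Proof of} (i). Fix $n$. Since $q_n>1$, we can choose $\sigma$ with $\rho^{-n-2}\le q_n$. The right-hand side of~\eqref{eq:combined} is then at most $q_n(\delta+3v)+C^n\delta^{4/3}=(q_n+o(1))\delta$. As $\delta\le T(B)/T(\Omega)-1$, the limit in (i) is at most $q_n$. The opposite inequality is Proposition~\ref{prop:hole}.

\step{Step 3. Proof of} (ii) \emph{for $\delta\le n^{-n/5}$.} Take $\sigma=\frac1{100}$, so that $\rho=\frac9{10}$ and all constants $C$ are absolute. For large $n$, condition~\eqref{eq:small} holds, $c_n=c$, $\gamma\le\frac87$, and $\rho^{-n-2}\le q_n/2$ by Lemma~\ref{lem:ball}\,(d). Then~\eqref{eq:combined} gives
\[
\frac{\lambda(\Omega)}\Lambda-1\le q_n\Big(\delta+3v-\frac{\delta+3v-\tau}2-c\tau^\gamma\Big)+C^n\delta^{4/3}.
\]
Distinguishing the cases $\tau\le\delta/2$ and $\tau>\delta/2$, we see that
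\[
\frac{\delta+3v-\tau}2+c\tau^\gamma\ge\frac c4\delta^\gamma .
\]
For large $n$ we also have $3v\le\frac c8\delta^\gamma$ and
\[
C^n\delta^{4/3}\le C^n\delta^{1/6}\delta^\gamma\le C^nn^{-n/30}\delta^\gamma<\frac c8\delta^\gamma .
\]
Since $q_n>1$, it follows that $\lambda(\Omega)/\Lambda-1<q_n\delta$. Hence $\mathcal R(\Omega)<q_n$.

\step{Step 4. Proof of} (ii) \emph{for $\delta>n^{-n/5}$.} We split the integral in~\eqref{eq:weighted} at $r_0=n^{-1/4}$. We have $\delta_\Omega(r_0)\le r_0^{n+2}\le n^{-n/20}\delta$. By Lemma~\ref{lem:ball}\,(a) and (b), $\bph(r_0)^2\le e^{-\sqrt n/8}$. Therefore
\[
\mathcal R(\Omega)\le Q_n\big(n^{-n/20}+e^{-\sqrt n/8}\big)\le\frac{(n+2)^2}4\big(n^{-n/20}+e^{-\sqrt n/8}\big)\,q_n ,
\]
which is less than $q_n$ for large $n$.
\end{proof}

\begin{remark}
The constant $n_0$ is effective, but we have not computed it. For $n<n_0$, Theorem~\ref{thm:explicit} and Corollary~\ref{cor:main} place the smallest exponent for which~\eqref{eq:RKJ} holds for all $\Omega$ in the interval $[q_n,Q_n]$. This interval is contained in $[1.28,\,3.72]$ for $n=2$ and equals $[8/5,\,2\pi^2/3]$ for $n=3$. Whether the exponent equals $q_n$ in these dimensions remains open.
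\end{remark}

\appendix

\section{The ball with a small hole}

Let $A_\eps=B\setminus\overline B_\eps$, and let $\kappa_\eps$ be the capacity of $\overline B_\eps$ relative to $B$. It is of order $\eps^{n-2}$ for $n\ge3$ and of order $1/|\ln\eps|$ for $n=2$, so $\eps^n=o(\kappa_\eps)$ as $\eps\to0$. We use the classical asymptotic formula (see, for instance,~\cite{Fl})
\begin{equation}\label{eq:ozawa}
\lambda(A_\eps)=\Lambda+\frac{\ph(0)^2}{\int\ph^2}\,\kappa_\eps+o(\kappa_\eps).
\end{equation}

\begin{prop}\label{prop:hole}
Let $\Omega_\eps$ be the dilation of $A_\eps$ with volume $|B|$. Then $\delta(\Omega_\eps)\to0$ and $\mathcal R(\Omega_\eps)\to q_n$ as $\eps\to0$.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the Green function of $B$ with pole at the origin. Then $\kappa_\eps\mathcal G=1$ on $\partial B_\eps$, and so $w_{A_\eps}=w_B-\frac{1-\eps^2}{2n}\kappa_\eps\mathcal G$ in $A_\eps$. Since $\int_B\mathcal G=w_B(0)=\frac1{2n}$, we obtain
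\[
T(A_\eps)=T(B)-\frac{\kappa_\eps}{4n^2}+o(\kappa_\eps).
\]
The dilation factor is $1+o(\kappa_\eps)$, so this expansion and~\eqref{eq:ozawa} hold for $\Omega_\eps$ as well. Hence $\mathcal R(\Omega_\eps)\to4n^2T(B)/(\Lambda\int\ph^2)=q_n$.
\end{proof}

\end{document}
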